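\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}

\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Arithmetic equivalence by counting fixed points]{Arithmetic equivalence and Goss zeta functions \\ by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornelissen, Kontogeorgis and van der Zalm showed that Ga{\ss}mann equivalence of function fields is detected by the Teichm\"uller lift of the Goss zeta function, and by the Goss zeta function itself when the degrees are smaller than the characteristic. We give a short proof. It rests on one count of fixed points of Frobenius, valid at ramified and unramified primes alike, and uses no representation theory. The same proof shows that the unlifted function suffices whenever the Galois group has order prime to the characteristic.
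\end{abstract}

\maketitle

\section{Introduction}

By work of Ga{\ss}mann \cite{G}, Perlis \cite{Perlis} and Stuart and Perlis \cite{SP}, equality of the Dedekind zeta functions of two number fields can be read off from the inertia degrees of almost all primes, from the number of their prime factors, or from a finite Galois group. This note concerns the function field version, due to Cornelissen, Kontogeorgis and van der Zalm \cite{CKZ}.

Let $A=\F_q[T]$ and $F=\F_q(T)$, of characteristic $p$. Let $K$ and $L$ be intermediate fields of a finite Galois extension $N/F$ with group $G$. Put $H_K=\Gal(N/K)$, and let $\cO_K$ be the integral closure of $A$ in $K$. By a \emph{prime} $P$ of $A$ we mean a monic irreducible polynomial. Its \emph{splitting type} in $K$ is the multiset of inertia degrees $f_1,\dots,f_r$ of the $r=r_K(P)$ prime ideals of $\cO_K$ above it. These ideals have norms $P^{f_1},\dots,P^{f_r}$, and the norm extends multiplicatively to all nonzero ideals. Let $B_K(n)$ be the number of ideals of norm $n$. The \emph{Weil}, \emph{Goss} and \emph{lifted Goss} zeta functions are the following sums over monic $n\in A$:
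\[
\zeta_K(s)=\sum_n \frac{B_K(n)}{q^{s\deg n}},\qquad
\zeta^{[p]}_K(s)=\sum_n \frac{B_K(n)}{n^{s}},\qquad
\zeta^{[0]}_K(s)=\sum_n B_K(n)\,\chi(n^{-s}).
\]
The second has values in $F_\infty=\F_q((T^{-1}))$. The third has values in the ring $W$ of Witt vectors over $F_\infty$, and $\chi(a)=(a,0,0,\dots)$ is the Teichm\"uller lift.

\begin{thm}\label{main}
The following conditions are equivalent \textup{(cf.\ Prop.\ \ref{equiv} and Thm.\ \ref{lift}):}
\begin{enumerate}
\item[\textup{(i)}] \textup{[Arithmetic equivalence]} the splitting types of $P$ in $K$ and $L$ agree, except for a set of $P$ of Dirichlet density zero;
\item[\textup{(i$'$)}] \textup{[Split equivalence]} $r_K(P)=r_L(P)$, except for a set of $P$ of Dirichlet density zero;
\item[\textup{(i$''$)}] the splitting types of $P$ in $K$ and $L$ agree for every $P$;
\item[\textup{(ii)}] \textup{[Ga{\ss}mann equivalence]} $|C\cap H_K|=|C\cap H_L|$ for all conjugacy classes $C$ of $G$;
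\item[\textup{(iii)}] $\zeta_K^{[0]}=\zeta_L^{[0]}$.
\end{enumerate}
If $p$ exceeds $[K:F]$ and $[L:F]$, or if $p\nmid |G|$, they are also equivalent to $\zeta_K^{[p]}=\zeta_L^{[p]}$ \textup{(cf.\ Thm.\ \ref{goss}).}
\end{thm}

This contains the main result of \cite{CKZ}, namely Theorems 1.3(i) and 1.5(i) there. The alternative hypothesis $p\nmid|G|$ is a by-product of our proof. As in Battistoni and Oukhaba \cite{BO}, the extensions need not be geometric. For completeness, we also prove the other parts of those two theorems. They play no role in the proof of Theorem \ref{main}.

\begin{thm}\label{rest}\mbox{}
\begin{enumerate}
\item[\textup{(i)}] If $K/F$ is a Galois $p$-extension unramified outside $\infty$, then $\zeta^{[p]}_K(s)=\zeta^{[p]}_F([K:F]s)$. Infinitely many geometric extensions of degree $p$, no two arithmetically equivalent, share one Goss zeta function. The Weil zeta function cannot be recovered from the Goss zeta function \textup{(cf.\ Prop.\ \ref{pgroup} and Cor.\ \ref{AS}).}
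\item[\textup{(ii)}] Both $\zeta_K$ and $\zeta_K^{[p]}$ can be recovered from $\zeta_K^{[0]}$ \textup{(cf.\ Cor.\ \ref{det}).}
\item[\textup{(iii)}] For each $q$, some pair of geometric extensions has $\zeta_K^{[0]}=\zeta_L^{[0]}$ without being isomorphic over $F$. Any such pair has degree at least $7$ \textup{(cf.\ Prop.\ \ref{ex}).}
\end{enumerate}
\end{thm}

We compare the argument with earlier ones, step by step.

\emph{From split to Ga{\ss}mann equivalence.} The proof in \cite{CKZ}, following \cite{SP}, combines Hasse's double coset lemma with a theorem on rational representations \cite[Thm.\ 30]{SerreRep}. For number fields, Bogart and Mantilla-Soler \cite{BM} replace that theorem by Smith's determinant of greatest common divisors, and Phagan \cite{Phagan} by an explicit double M\"obius inversion. We only add up instances of the counting formula (\ref{count}) below.

\emph{From Ga{\ss}mann equivalence to splitting types.} Equality of zeta functions involves every prime, whereas the coset types used in \cite[Prop.\ 2.1]{CKZ} describe only the unramified ones. For this reason, \cite[Thm.\ 5 and Rem.\ 4]{BO} derives (iii) only from (i$''$). Ramified primes can be handled by Artin's formalism for local factors (compare \cite[Rem.\ 5.5]{CKZ}), or by Phagan's extension of Hasse's lemma and his inversion formula. Here the implication is read off from the same formula (\ref{count}), without distinguishing the ramified primes.

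\emph{From zeta functions to splitting.} In \cite{CKZ} and \cite{BO}, prime ideals are counted by inverting a sum of products of binomial coefficients. We take the order of the pole of an Euler factor at $1$. To recover the coefficients of $\zeta^{[0]}_K$, \cite{BO} applies Goss's uniqueness theorem to one Witt component after another. We cancel a power of $p$ and use only the zeroth component, and we prove the uniqueness statement that we need.

Several of the ideas are borrowed. Averaging a class function over $H_K$ is the mechanism of Sunada's theorem \cite{Sunada}, and fixed points of Frobenius twisted by a group element are familiar from Artin $L$-series \cite{SerreZ}. The argument closest to ours is Phagan's, which also averages a class function over $H_K$. It counts orbits, and so has to invert a matrix of greatest common divisors; counting fixed points gives a triangular system. The induction in Proposition \ref{equiv} is the idea behind \cite[Thm.\ 30]{SerreRep}, applied directly to the numbers $r_K(P)$.

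\begin{notation}
In $\zeta^{[p]}_K$ and $\zeta^{[0]}_K$, the variable $s$ is a positive integer. We will see that equality for all such $s$ forces equality of the coefficients, in $\F_p$ and in $\Z$ respectively. So the theorems are unchanged if $s$ ranges over Goss's plane.
\end{notation}

\section{Ga{\ss}mann, split and arithmetic equivalence from one formula}\label{sec2}

We use two textbook facts.
\begin{enumerate}
\item[(a)] The group $H_K$ is transitive on the prime ideals of $\cO_N$ above a given nonzero prime ideal of $\cO_K$. The stabilizer of one of them maps onto the Galois group of the residue field extension, and does so bijectively in the unramified case \cite[Ch.\ I, \S7]{SerreLF}.
\item[(b)] (Chebotarev) For $g\in G$, the primes of $A$ that are unramified in $N$ and have $g$ as a Frobenius element have positive Dirichlet density \cite[Thm.\ 6.3.1]{FJ}.
\end{enumerate}

Fix any prime $P$ of $A$. Let $k$ be an algebraic closure of $A/P$, and let $\varphi$ be its automorphism $z\mapsto z^{|A/P|}$. Let $\Omega_K$ be the set of $A$-algebra homomorphisms $\cO_K\to k$. A prime ideal above $P$ of inertia degree $f$ is the kernel of exactly $f$ of these, and they form one cycle under $\omega\mapsto\varphi\omega$. So \emph{the splitting type of $P$ in $K$ is the cycle type of $\varphi$ on $\Omega_K$.}

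The group $G$ acts on $\Omega_N$ by composition on the right, and this action commutes with $\varphi$. The restriction map $\Omega_N\to\Omega_K$ is onto, and by (a) its fibres are the $H_K$-orbits. For $m\geq1$ and $h\in G$, put
\[
\theta_m(h)=\#\{\omega\in\Omega_N:\ \varphi^m\omega=\omega h\}.
\]
The substitution $\omega\mapsto\omega\gamma$ shows that $\theta_m(h)=\theta_m(\gamma^{-1}h\gamma)$. Thus $\theta_m$ is a class function on $G$, and it does not depend on $K$.

\begin{lem}
If $P$ has splitting type $f_1,\dots,f_r$ in $K$, then for all $m\geq 1$,
\begin{equation}\label{count}
\sum_{i:\ f_i\mid m} f_i=\frac1{|H_K|}\sum_{h\in H_K}\theta_m(h).
\end{equation}
\end{lem}

\begin{proof}
The left side counts the fixed points of $\varphi^m$ on $\Omega_K$, that is, the $H_K$-orbits in $\Omega_N$ that $\varphi^m$ preserves. Now count the pairs $(\omega,h)\in\Omega_N\times H_K$ with $\varphi^m\omega=\omega h$. An orbit that is not preserved contributes nothing. In a preserved orbit of size $\ell$, each $\omega$ occurs with $|H_K|/\ell$ elements $h$, so the orbit contributes $|H_K|$.
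\end{proof}

\begin{prop}\label{equiv}
Conditions \textup{(i), (i$'$), (i$''$)} and \textup{(ii)} of Theorem \ref{main} are equivalent.
\end{prop}

\begin{proof}
Assume (ii). Then $|H_K|=|H_L|$, and the right side of (\ref{count}) is the same for $K$ and $L$. By induction on $m$, the left sides determine how many $f_i$ equal $m$. This gives (i$''$). The implications (i$''$) $\Rightarrow$ (i) $\Rightarrow$ (i$'$) are trivial.

Assume (i$'$). For $g\in G$ with conjugacy class $C$, put
\[
\pi_K(g)=\frac{\#\{\gamma\in G:\ \gamma^{-1}g\gamma\in H_K\}}{|H_K|}
=\frac{|G|}{|C|}\cdot\frac{|C\cap H_K|}{|H_K|}.
\]
The first expression depends only on the subgroup generated by $g$. By the second, (ii) will follow from $\pi_K=\pi_L$, since the case $g=1$ gives $|H_K|=|H_L|$.

We prove $\pi_K(g)=\pi_L(g)$ by induction on the order $d$ of $g$. By (b), there is a prime $P$, unramified in $N$, with $r_K(P)=r_L(P)$ and with $\varphi\omega=\omega g$ for some $\omega\in\Omega_N$. By (a) for $N/F$, every element of $\Omega_N$ is $\omega\gamma$ for a unique $\gamma\in G$. This element is counted by $\theta_m(h)$ exactly when $h=\gamma^{-1}g^m\gamma$. So the right side of (\ref{count}) is $\pi_K(g^m)$. Also $\varphi^d$ acts trivially on $\Omega_N$, so every $f_i$ divides $d$. When we sum (\ref{count}) over $m=1,\dots,d$, each $f_i$ therefore appears $d/f_i$ times, and we get
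\[
\sum_{m=1}^d\pi_K(g^m)=d\,r_K(P)=d\,r_L(P)=\sum_{m=1}^d\pi_L(g^m).
\]
The terms with $\gcd(m,d)>1$ cancel by induction; for $d=1$ there are none. Each remaining term is $\pi_K(g)$ on the left and $\pi_L(g)$ on the right. Hence $\pi_K(g)=\pi_L(g)$.
\end{proof}

\section{What the Goss zeta function detects}

By unique factorization of ideals, $B_K$ is multiplicative on coprime polynomials, and
\begin{equation}\label{euler}
\sum_{j\geq0}B_K(P^j)\,x^j=\prod_{i=1}^r\frac1{1-x^{f_i}}\qquad\text{in }\Z[[x]].
\end{equation}
In view of (i$''$), \emph{arithmetically equivalent fields have $B_K=B_L$}, so all three of their zeta functions agree. For the converse we need the following special case of \cite[Thm.\ 8.7.1]{Goss}.

\begin{lem}\label{unique}
Let $c(n)$ be integers, indexed by the monic $n\in A$. If $\sum_n c(n)n^{-s}=0$ in $F_\infty$ for all $s\geq1$, then $p$ divides every $c(n)$.
\end{lem}

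\begin{proof}
Fix a monic $a\in A$. Let $Q(X)=\prod(X-1/n)$, the product being over the finitely many monic $n\neq a$ with $\deg n\leq\deg a$. A linear combination of the given identities for $s,s+1,\dots,s+\deg Q$ yields $\sum_n c(n)Q(1/n)n^{-s}=0$, that is,
\[
c(a)\,Q(1/a)=-\sum_{\deg n>\deg a}c(n)\,Q(1/n)\,(a/n)^s .
\]
The right side lies in $T^{-s}\F_q[[T^{-1}]]$, and the left side is independent of $s$. So both vanish. As $Q(1/a)\neq0$, we get $c(a)=0$ in $F_\infty$.
\end{proof}

\begin{thm}\label{goss}
Suppose that $p$ exceeds $[K:F]$ and $[L:F]$, or that $p\nmid|G|$. Then $\zeta^{[p]}_K=\zeta^{[p]}_L$ if and only if $K$ and $L$ are arithmetically equivalent.
\end{thm}

\begin{proof}
We have already seen the ``if'' part. Suppose $\zeta^{[p]}_K=\zeta^{[p]}_L$. By Lemma \ref{unique}, the reduction of (\ref{euler}) modulo $p$ is the same element of $\F_p(x)$ for $K$ and for $L$. Under either hypothesis no inertia degree $f_i$ is divisible by $p$, so $1$ is a simple root of $1-x^{f_i}$. The order of the pole at $x=1$ therefore equals both $r_K(P)$ and $r_L(P)$. Now apply Proposition \ref{equiv}.
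\end{proof}

Some hypothesis on $p$ is needed, as \cite[Prop.\ 4.5]{CKZ} shows (see also \cite[Rem.\ 8.18.7.2]{Goss}). This too is visible in (\ref{euler}).

\begin{prop}\label{pgroup}
If $K/F$ is Galois of $p$-power degree $d$ and unramified outside $\infty$, then $\zeta_K^{[p]}(s)=\zeta_F^{[p]}(ds)$.
\end{prop}

\begin{proof}
For each $P$, the $f_i$ have a common value $f$, and $rf=d$. So $r$ is a power of $p$, and $(1-x^f)^r\equiv1-x^d \pmod p$. By (\ref{euler}), $B_K(n)$ is $1$ modulo $p$ if $n$ is a $d$-th power, and $0$ modulo $p$ otherwise.
\end{proof}

\begin{cor}\label{AS}
Infinitely many geometric extensions of degree $p$, no two arithmetically equivalent, have Goss zeta function $\zeta_F^{[p]}(ps)$. Their Weil zeta functions are not all equal.
\end{cor}

\begin{proof}
For $u\in A$ of degree prime to $p$, let $K_u=F(y)$ with $y^p-y=u$. This extension is cyclic of degree $p$ and totally ramified at $\infty$, hence geometric. The equation has unit discriminant, so $\cO_{K_u}=A[y]$ and Proposition \ref{pgroup} applies. By Artin--Schreier theory the fields $K_{T^m}$ with $p\nmid m$ are distinct. Distinct Galois extensions are never Ga{\ss}mann equivalent, because normal subgroups are unions of conjugacy classes.

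The coefficient of $q^{-s}$ in $\zeta_{K_u}$ is the number of solutions of $y^p-y=u(t)$ in $\F_q^2$. This is $q$ for $u=T$, and $pq$ for $u=T^{q+1}-T^2$.
\end{proof}

\section{What the lifted Goss zeta function detects}

Give $W$ the topology of coordinatewise convergence. Any series $\sum_n c(n)\chi(n^{-s})$ with $c(n)\in\Z$ converges. Indeed, with $R=\F_q[[T^{-1}]]$, its terms lie in $W(R)=\varprojlim W(R/T^{-j}R)$, and only finitely many are nonzero in each quotient.

We need two properties of Witt vectors \cite[Ch.\ II, \S6]{SerreLF}. The zeroth coordinate is a continuous ring homomorphism $W\to F_\infty$ that sends $\chi(a)$ to $a$. Multiplication by $p$ is injective, since $p\,(w_0,w_1,\dots)=(0,w_0^p,w_1^p,\dots)$.

\begin{thm}\label{lift}
We have $\zeta^{[0]}_K=\zeta^{[0]}_L$ if and only if $K$ and $L$ are arithmetically equivalent.
\end{thm}

\begin{proof}
Again we have seen the ``if'' part. Suppose $\zeta^{[0]}_K=\zeta^{[0]}_L$. If $B_K\neq B_L$, write $B_K-B_L=p^ec$, where $c$ has integer values that are not all divisible by $p$. Then
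\[
p^e\sum_n c(n)\chi(n^{-s})=0\qquad\text{for all }s\geq1 .
\]
Cancel $p^e$ and take the zeroth coordinate. This gives $\sum_n c(n)n^{-s}=0$, contradicting Lemma \ref{unique}. So $B_K=B_L$. The order of the pole of (\ref{euler}) at $x=1$, now in characteristic zero, gives $r_K(P)=r_L(P)$ for all $P$, and Proposition \ref{equiv} applies.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{cor}\label{det}
If $\zeta^{[0]}_K=\zeta^{[0]}_L$, then $\zeta_K=\zeta_L$ and $\zeta^{[p]}_K=\zeta^{[p]}_L$. The Euler factors of the Weil zeta functions at $\infty$ agree as well.
\end{cor}

\begin{proof}
We have just shown that $B_K=B_L$. For the last claim, apply (ii) $\Rightarrow$ (i$''$) to the ring $\F_q[T^{-1}]$ and its prime $T^{-1}$.
\end{proof}

We end with non-isomorphic examples. The two subgroups below are Ga{\ss}mann's \cite{G}, and an explicit polynomial replaces the use of Hilbert irreducibility in \cite{CKZ}. The degree bound is due to Perlis \cite[Thm.\ 3]{Perlis}; we include a direct proof. We do not revisit the additional examples of degree exactly $7$ in \cite[Prop.\ 5.6]{CKZ}.

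\begin{prop}\label{ex}\mbox{}
\begin{enumerate}
\item[\textup{(i)}] For each $q$, there are geometric extensions $K$ and $L$ of $F$ with $\zeta^{[0]}_K=\zeta^{[0]}_L$ that are not isomorphic over $F$.
\item[\textup{(ii)}] If $\zeta^{[0]}_K=\zeta^{[0]}_L$ and $[K:F]\leq6$, then $K$ and $L$ are isomorphic over $F$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $u\in\F_q[X]$ be monic and irreducible of degree $5$, and let $N$ be the splitting field of $X^2u(X)-T$ over $F$. This polynomial is irreducible over $\overline{\F}_q(T)$, being linear in $T$. Its derivative is nonzero because $X^2u(X)$ has a simple root, so it is separable. Over $\overline{\F}_q((T))$, Hensel's lemma splits it into five linear factors and an Eisenstein quadratic. Its Galois group over $\overline{\F}_q(T)$ is thus transitive of prime degree $7$ and contains a transposition, so it is $S_7$. Hence $G=S_7$ and $N/F$ is geometric. Define $K$ and $L$ by
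\[
H_K=\langle(12)(34),\,(13)(24)\rangle,\qquad H_L=\langle(12)(34),\,(12)(56)\rangle .
\]
Each group consists of the identity and three double transpositions, so $K$ and $L$ are Ga{\ss}mann equivalent. The groups are not conjugate, since the first fixes three letters and the second only one.

(ii) Let $X=G/H_K$ and $Y=G/H_L$. Every $g\in G$ has the same number $\pi_K(g)=\pi_L(g)$ of fixed points on $X$ as on $Y$; in particular $|X|=|Y|=d\leq6$. Suppose that $H_K$ and $H_L$ are not conjugate. Then $d>1$, and the stabilizer $G_x$ of a point $x\in X$ fixes no point of $Y$. By Burnside's lemma, $G$ has the same number $t$ of orbits on $X\times X$ as on $X\times Y$. So $G_x$ has $t$ orbits on each of $X$ and $Y$, and $2\leq t\leq d/2$.

Suppose $t=2$, so that $G$ is doubly transitive on $X$. Let $S\subset X\times Y$ be a smallest orbit; it has size $d\ell$ with $2\leq \ell\leq d/2$. There are $d\ell(\ell-1)$ triples $(x,x',y)$ with $x\neq x'$ and $(x,y),(x',y)\in S$. They are spread evenly over the $d(d-1)$ pairs $(x,x')$, so $d-1$ divides $\ell(\ell-1)$. This fails in all the possible cases $(d,\ell)=(4,2),(5,2),(6,2),(6,3)$.

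Suppose $t=3$. Then $d=6$, all $G_x$-orbits on $Y$ have size $2$, and $G_x\cap G_y$ has index $2$ in both $G_x$ and $G_y$ for all $x\in X$ and $y\in Y$. Squares of elements of $G_x$ act trivially on $Y$, hence on $X$. So $G_x$ acts on $X$ through a $2$-group, and its three orbits have sizes $1,1,4$. Let $x'$ be its fixed point other than $x$. For any $y\in Y$, the $G_y$-orbit of $x$ is a pair $\{x,z\}$. As $G_x\cap G_y$ fixes $z$, the $G_x$-orbit of $z$ has size at most $2$, so $z=x'$. Thus an element of $G$ with a fixed point on $Y$ sends every $x\in X$ to $x$ or $x'$. Every element of $H_K$ has a fixed point on $X$, hence on $Y$. So $H_K$ has no orbit of size $4$ on $X$, a contradiction.
\end{proof}

\end{document}
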